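\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Concentration and uniqueness of constrained Kirchhoff minimizers:\\ a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad Let $V\ge0$ be a trapping potential on $\R^2$, and consider the minimizers of
\[
\frac12\int_{\R^2}\big(|\nabla u|^2+Vu^2\big)dx+\frac b4\Big(\int_{\R^2}|\nabla u|^2dx\Big)^2-\frac a4\int_{\R^2}u^4dx
\]
among functions of unit $L^2$ norm. For $a$ at or above the Gross--Pitaevskii threshold, H.~Guo and H.-S.~Zhou showed that the nonnegative minimizers concentrate as $b\to0^+$ and, under a nondegeneracy condition, are unique for small $b$. We give short proofs of their theorems. Uniqueness follows because a homogeneous version of the energy is strictly convex in explicit coordinates. This argument uses no Euler--Lagrange equation, no pointwise estimate of minimizers and no Pohozaev identity. It also removes every assumption on the derivatives of $V$.

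\section{Introduction}

For $a,b>0$, this paper deals with the minimization problem
\begin{equation}\label{prob}
e_a(b):=\inf\Big\{E_a^b(u):u\in\mathcal H,\ \int u^2=1\Big\},\qquad
\mathcal H:=\Big\{u\in H^1(\R^2):\int Vu^2<\infty\Big\},
\end{equation}
for the Kirchhoff energy
\[
E_a^b(u)=\frac12\int\big(|\nabla u|^2+Vu^2\big)+\frac b4\Big(\int|\nabla u|^2\Big)^2-\frac a4\int u^4 .
\]
Functions are real valued, integrals are over $\R^2$, and the potential satisfies
\begin{equation}\label{V1}
V\in C(\R^2),\qquad \min V=0,\qquad V(x)\to\infty\ \text{ as }|x|\to\infty .
\end{equation}

Let $Q\in H^1(\R^2)$ be the positive radial solution of $-\Delta Q+Q=Q^3$, and put $a^*=\int Q^2$. For $b=0$, \eqref{prob} is the Gross--Pitaevskii problem for an attractive condensate, which has a minimizer exactly when $a<a^*$. Concentration as $a\nearrow a^*$ was studied in \cite{GS,GZZ}, and uniqueness in that limit was proved by Y.~Guo, Lin and Wei \cite{GLW}. For $b>0$, on the other hand, minimizers exist for every $a$ \cite{GZhZ}. Their behavior for fixed $a\ge a^*$ and $b\to0^+$ was determined by H.~Guo and Zhou \cite{GZ} in three theorems, culminating in uniqueness. Our purpose is to give a much simpler proof of uniqueness. Since it rests on concentration, we prove all three theorems, and we use no result of \cite{GZ}. The first concerns general potentials.

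\begin{theorem}\label{th1}
Let $V\in C^\alpha_{loc}(\R^2)$, $0<\alpha<1$, satisfy \eqref{V1}. Let $a\ge a^*$, $b_k\to0^+$, and let $u_k\ge0$ be a minimizer of $e_a(b_k)$. Along a subsequence, $u_k$ has exactly one global maximum point $z_k$, the points $z_k$ tend to a zero $x_0$ of $V$, and
\[
\delta_ku_k(\delta_k\,\cdot+z_k)\to Q/\sqrt{a^*}\quad\text{in }H^1(\R^2),\qquad \delta_k\to0 .
\]
Here $\delta_k=\|\nabla u_k\|_2^{-1}$ if $a=a^*$, and $\delta_k=\big(\frac{b_ka^*}{a-a^*}\big)^{1/2}$ if $a>a^*$. Moreover,
$e_a(b)=-\frac1{4b}\big(\frac{a-a^*}{a^*}\big)^2+o(1)$ as $b\to0^+$.
\end{theorem}

To locate $x_0$ and find the rate, suppose that $V$ has finitely many zeros $x_1,\dots,x_n$ and that
\begin{equation}\label{V2}
\lim_{x\to0}\frac{V(x_i+x)}{V_i(x)}=1,\qquad i=1,\dots,n,
\end{equation}
where $V_i$ is continuous, positive away from $0$, and homogeneous of degree $p_i>0$, that is, $V_i(tx)=t^{p_i}V_i(x)$ for $t>0$. The functions
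\[
H_i(y):=\int V_i(x+y)Q^2(x)\,dx
\]
are smooth and positive, and tend to infinity with $|y|$. Put
\[
p:=\max_ip_i,\qquad \lambda_0:=\min_{i:\,p_i=p}\ \min_{\R^2}H_i,\qquad Z_0:=\{x_i:\ p_i=p,\ \min H_i=\lambda_0\},
\]
and
\begin{equation}\label{eps}
\eps=\eps(b):=\Big(\frac{2ba^*}{p\lambda_0}\Big)^{\frac1{p+4}}\ \text{ if }a=a^*,\qquad
\eps=\eps(b):=\Big(\frac{ba^*}{a-a^*}\Big)^{\frac12}\ \text{ if }a>a^*.
\end{equation}

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, assume also \eqref{V2}, and let $\eps_k=\eps(b_k)$. Then $x_0=x_i\in Z_0$ for some $i$ and, along a subsequence,
\[
\eps_ku_k(\eps_k\,\cdot+z_k)\to Q/\sqrt{a^*}\ \text{ in }H^1(\R^2),\qquad
\frac{z_k-x_i}{\eps_k}\to y_0\ \text{ with }H_i(y_0)=\lambda_0 .
\]
If $a=a^*$, then also $b_k^{-\frac p{p+4}}e_{a^*}(b_k)\to\frac{p+4}{4p}\big(\frac{p\lambda_0}{2a^*}\big)^{\frac4{p+4}}$.
\end{theorem}

The main theorem is the following.

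\begin{theorem}\label{th3}
Let $V$ satisfy \eqref{V1}, \eqref{V2} and
\begin{equation}\label{V3}
V(x)\le Ce^{\beta|x|}\quad\text{for some }C,\beta>0 .
\end{equation}
Assume that $Z_0=\{x_1\}$ and that
\begin{equation}\label{V4}
H_1\text{ has a single global minimum point }y_0,\text{ and }\nabla^2H_1(y_0)\text{ is positive definite.}
\end{equation}
Then, for each $a\ge a^*$ and all sufficiently small $b>0$, $e_a(b)$ has exactly one nonnegative minimizer.
\end{theorem}

\begin{remark}\rm
Theorem \ref{th3} contains the uniqueness theorem of \cite{GZ}. There, $H_1$ is assumed to have only one critical point, which is nondegenerate; this implies \eqref{V4}. It is further assumed there that $V$ and the $V_i$ are $C^2$, and that $\nabla V(x_1+x)=\nabla V_1(x)+O(|x|^s)$ near $0$ with $s>p-1$. We do not need these conditions. For instance, $V_1=|x|^p$ is now allowed for every $p>0$: in this case $H_1$ is radial and $\Delta H_1=p^2|\cdot|^{p-2}*Q^2>0$, which gives \eqref{V4}.
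\end{remark}

The uniqueness proof in \cite{GZ} adapts that of \cite{GLW}, which builds on \cite{CLL,Gr}; see \cite{LNX} for this method in another Kirchhoff problem. One proves uniform exponential decay of two minimizers and their gradients, and passes to the limit in the nonlocal equation for their $L^\infty$-normalized difference. The limit is shown to vanish by two families of local Pohozaev identities, and to be nonzero by the maximum principle.

We replace all of these steps by one Hessian computation. A rescaled minimizer is a multiple of $q_\theta+\sigma\rho$, where $q_\theta$ is a translated and dilated copy of $Q$, $\rho$ lies in a fixed subspace, and $\sigma^2=\eps^{p+2}$ is the strength of the rescaled potential. In the variables $(\theta,\rho)$ the energy, made homogeneous and suitably normalized, is strictly convex on a fixed ball. The energy estimate behind Theorem \ref{th2} already puts every nonnegative minimizer in that ball. Because $\rho$ is neither translated nor dilated, derivatives in $\theta$ fall only on $Q$. The one term that would call for decay of $\rho$ is its potential energy, and this term is convex, so it never has to be estimated.

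Several ingredients are borrowed. Sections 2 and 3 are a streamlined form of the energy method of \cite{GS,GZZ,GZ}. Coordinates around a manifold of ground states are classical in Lyapunov--Schmidt reduction \cite{FW,ABC} and in stability estimates \cite{BE}, and Lemma \ref{coer} is a variant of Weinstein's coercivity estimate \cite{W2}. For pseudo-relativistic Hartree problems without a potential, uniqueness has recently been obtained by an implicit function argument \cite{CZ} and by localization followed by strict concavity \cite{CGWY}. In our problem the limiting Hessian has null directions that are lifted only at order $\sigma^2$, and the scaling of $\rho$ is chosen to deal with this.

Section 2 proves Theorem \ref{th1}, Section 3 gives the sharp energy estimate and Theorem \ref{th2}, and Section 4 contains the convexity argument.

\section{Concentration for a general coercive potential}

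We write $\|\cdot\|$ for the norm of $H^1=H^1(\R^2)$, and set $q=Q/\sqrt{a^*}$,
\[
M(u)=\int u^2,\qquad K(u)=\int|\nabla u|^2,\qquad N(u)=\int u^4,\qquad D=K-\frac{a^*}2\,\frac NM .
\]
Since $M,K,N$ are continuous polynomials on $H^1$, $D$ is smooth on $H^1\setminus\{0\}$. We use three classical facts about $Q$.
\begin{itemize}
\item[(Q1)] (Sharp Gagliardo--Nirenberg inequality \cite{W1,Kw}.) $D\ge0$. A nonnegative $u\ne0$ has $D(u)=0$ if and only if $u=cq((\cdot-z)/t)$ with $c,t>0$ and $z\in\R^2$. Also $M(q)=K(q)=1$ and $N(q)=2/a^*$.
\item[(Q2)] (\cite{GNN} and interior elliptic estimates.) $Q$ is smooth and strictly decreasing in $|x|$, and $|\nabla^jQ|\le C_je^{-|x|}$ for all $j\ge0$.
\item[(Q3)] (\cite{W2,Kw}.) The kernel of $L=-\Delta+1-3Q^2$ in $H^1$ is spanned by $\partial_1Q$ and $\partial_2Q$.
\end{itemize}

Fix $a\ge a^*$ and let $\kappa=(a-a^*)/a^*\ge0$. For $M(u)=1$, completing the square gives
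\begin{equation}\label{F}
F_b(u):=2E_a^b(u)+\frac{\kappa^2}{2b}=(1+\kappa)D(u)+\frac b2\Big(K(u)-\frac\kappa b\Big)^2+\int Vu^2 ,
\end{equation}
a sum of three nonnegative terms. Its infimum is $f(b):=2e_a(b)+\kappa^2/(2b)$. By \eqref{F}, minimizing sequences are bounded in $\mathcal H$, which embeds compactly in $L^2\cap L^4$ by \eqref{V1} and Rellich's theorem. Hence a minimizer $u$ exists, and $|u|$ is a nonnegative one.

For trial functions, fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and let
\[
\varphi_{t,z}(x)=c_t\,t^{-1}\chi(x-z)\,q\big((x-z)/t\big),
\]
where $c_t>0$ makes $M(\varphi_{t,z})=1$. By (Q1) and (Q2), as $t\to0$,
\begin{equation}\label{trial}
c_t\to1,\qquad K(\varphi_{t,z})=t^{-2}+O(e^{-1/t}),\qquad D(\varphi_{t,z})=O(e^{-1/t}).
\end{equation}

\begin{lemma}\label{conc}
Assume \eqref{V1}. Then $f(b)\to0$ as $b\to0^+$. Let $b_k\to0^+$, let $u_k\ge0$ be a minimizer of $e_a(b_k)$, and put $t_k=K(u_k)^{-1/2}$. Then $t_k\to0$ and $b_kt_k^{-2}\to\kappa$. Along a subsequence, there are points $\xi_k$ such that
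\begin{equation}\label{wk}
w_k:=t_ku_k(t_k\,\cdot+\xi_k)\to q\ \text{ in }H^1,\qquad \xi_k\to x_0,\qquad V(x_0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{F} with $\varphi_{t,z}$, where $V(z)=0$, taking $t=(b/\kappa)^{1/2}$ if $\kappa>0$ and $t=b^{1/8}$ if $\kappa=0$. By \eqref{trial} and the continuity of $V$, $f(b)\to0$. So each of the three terms of $F_{b_k}(u_k)$ tends to $0$; in particular $b_kt_k^{-2}\to\kappa$. If $K(u_k)$ were bounded along a subsequence, a weak limit $u\ge0$ in $\mathcal H$ would satisfy $M(u)=1$ and $D(u)=\int Vu^2=0$. This is impossible, since $u>0$ everywhere by (Q1). Hence $t_k\to0$.

For any choice of $\xi_k$ we have $M(w_k)=K(w_k)=1$ and $D(w_k)=t_k^2D(u_k)\to0$, so $\frac{a^*}2N(w_k)\to1$. A bounded sequence in $H^1$ that does not tend to $0$ in $L^4$ has, after translations, a subsequence with a nonzero weak limit \cite[Lemma I.1]{Li}. So we may choose $\xi_k$ such that $w_k\to w\ne0$ weakly and a.e., and then $K(w),M(w)\in(0,1]$. The Brezis--Lieb identity $N(w_k)=N(w)+N(w_k-w)+o(1)$ \cite{BL} and (Q1) give
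\[
1\le K(w)M(w)+\big(1-K(w)\big)\big(1-M(w)\big),
\]
which forces $K(w)=M(w)=1$. Thus $w_k\to w$ in $H^1$ and $D(w)=0$. By (Q1), $w$ is a translate of $q$, and we adjust $\xi_k$ so that $w=q$. Finally, $\int V(t_kx+\xi_k)w_k^2\,dx\to0$. By Fatou's lemma and \eqref{V1}, $\{\xi_k\}$ is bounded and its limit points are zeros of $V$.
\end{proof}

The Euler--Lagrange equation appears only in the next proof, to treat the maximum point. Theorem \ref{th3} does not depend on that proof.

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{th1}}}]
Lemma \ref{conc} gives the expansion of $e_a(b)$, and $\delta_k/t_k\to1$. It remains to show that $w_k$ has a single global maximum point $\zeta_k$ for large $k$, and that $\zeta_k\to0$. Indeed, \eqref{wk} then holds with $z_k=\xi_k+t_k\zeta_k$ in place of $\xi_k$.

For some $\nu_k\in\R$,
\[
-(1+b_kt_k^{-2})\Delta w_k+t_k^2V(t_kx+\xi_k)w_k=\nu_kw_k+aw_k^3 .
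\]
Testing with $w_k$ gives $\nu_k\to-(1+\kappa)$, so $-\Delta w_k\le aw_k^3$ for large $k$. The local bound for subsolutions \cite[Theorem 8.17]{GT} yields
\[
\sup_{B_1(x)}w_k\le C\big(\|w_k\|_{L^2(B_2(x))}+\|w_k\|_{L^6(B_2(x))}^3\big).
\]
Since $w_k\to q$ in $L^2\cap L^6$, the $w_k$ are bounded and tend to $0$ at infinity, uniformly in $k$. Interior $W^{2,s}$ and Schauder estimates then bound $w_k$ in $C^{2,\alpha}_{loc}$, so $w_k\to q$ in $C^2_{loc}$ and uniformly on $\R^2$. By (Q2), all global maximum points of $w_k$ tend to $0$. Moreover $\nabla^2q(0)=\frac12q(0)(1-Q(0)^2)I$ is negative definite, because $Q(0)^2\ge N(Q)/M(Q)=2$. Hence, for large $k$, $w_k$ is strictly concave on a fixed disc about $0$, and its maximum point is unique.
\end{proof}

\section{Concentration for almost homogeneous potentials}

Assume \eqref{V1} and \eqref{V2}. Put $\ell=\lambda_0/a^*$, and let $\gamma=p\ell/4$ if $\kappa=0$ and $\gamma=0$ if $\kappa>0$. The functional
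\[
A:=(1+\kappa)D+\frac\kappa2\,\frac{(K-M)^2}{M}
\]
is smooth and nonnegative on $H^1\setminus\{0\}$, and $A(cv)=c^2A(v)$. By \eqref{eps}, $b=2\gamma\eps^{p+4}$ if $\kappa=0$ and $b=\kappa\eps^2$ if $\kappa>0$. So in both cases \eqref{F} reads, for any $i$,
\begin{equation}\label{Fs}
\eps^{-p}F_b(u)=\eps^{-p-2}A(v)+\gamma K(v)^2+\eps^{-p}\int Vu^2,\qquad v=\eps u(x_i+\eps\,\cdot).
\end{equation}

\begin{lemma}\label{sharp}
Let $u_k,t_k$ be as in Lemma \ref{conc}, and let $\xi_k$ be any points for which \eqref{wk} holds, say with $x_0=x_i$. Put $\eps_k=\eps(b_k)$ and $v_k=\eps_ku_k(x_i+\eps_k\,\cdot)$. Then $x_i\in Z_0$ and, along a subsequence,
\begin{gather}
t_k/\eps_k\to1,\qquad (\xi_k-x_i)/\eps_k\to y_0\ \text{ with }H_i(y_0)=\lambda_0,\label{s1}\\
\eps_k^{-p}f(b_k)\to\gamma+\ell,\qquad v_k\to q(\cdot-y_0)\ \text{ in }H^1,\qquad A(v_k)=o(\eps_k^{p+2}).\label{s2}
\end{gather}
\end{lemma}

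\begin{proof}
Take $x_j\in Z_0$ and $\bar y$ with $H_j(\bar y)=\lambda_0$, and insert $u=\varphi_{\eps,\,x_j+\eps\bar y}$ in \eqref{Fs}. By \eqref{trial}, the first two terms tend to $0$ and $\gamma$. The third tends to $\ell$ by \eqref{V2} and dominated convergence, since $V(x_j+x)\le C|x|^p$ on $B_3$. Hence
\begin{equation}\label{up}
\limsup_{b\to0^+}\eps^{-p}f(b)\le\gamma+\ell .
\end{equation}

Now let $\tau_k=t_k/\eps_k$ and $y_k=(\xi_k-x_i)/t_k$, so that $v_k=\tau_k^{-1}w_k(\cdot/\tau_k-y_k)$. By \eqref{Fs},
\begin{equation}\label{low}
\eps_k^{-p}f(b_k)=\eps_k^{-p-2}A(v_k)+\gamma\tau_k^{-4}+\tau_k^p\,t_k^{p_i-p}I_k,\qquad
I_k:=\int\frac{V(x_i+t_k(x+y_k))}{t_k^{p_i}}\,w_k^2\,dx .
\end{equation}
The numbers $\tau_k$ stay away from $0$. For $\kappa=0$ this follows from \eqref{up} and \eqref{low}, and for $\kappa>0$ Lemma \ref{conc} gives $\tau_k\to1$.

Pass to a subsequence on which $w_k\to q$ a.e.\ and either $|y_k|\to\infty$ or $y_k\to y_0$. For each $x$ we have $t_k(x+y_k)\to0$, so the quotient in $I_k$ equals $(1+o(1))V_i(x+y_k)$. By Fatou's lemma, $I_k\to\infty$ in the first case, and $\liminf I_k\ge H_i(y_0)/a^*>0$ in the second. Since \eqref{low} is bounded, the second case holds, $p_i=p$, and $\tau_k$ is bounded. We may assume $\tau_k\to\tau\in(0,\infty)$. Then
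\[
\gamma+\ell\ \ge\ \limsup_{k\to\infty}\eps_k^{-p-2}A(v_k)+\gamma\tau^{-4}+\tau^p\frac{H_i(y_0)}{a^*}\ \ge\ \gamma\tau^{-4}+\ell\tau^p\ \ge\ \gamma+\ell .
\]
In the last step, either $\kappa>0$ and $\tau=1$, or $\kappa=0$ and we use that $\frac p4\tau^{-4}+\tau^p$ has its only minimum at $\tau=1$. So equality holds throughout. This gives $\tau=1$, $H_i(y_0)=\lambda_0$ and $A(v_k)=o(\eps_k^{p+2})$. The remaining claims follow from \eqref{up}, \eqref{low} and the formula for $v_k$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{th2}}}]
Apply Lemma \ref{sharp} with $\xi_k=z_k$. The first assertions follow from \eqref{wk} and \eqref{s1}. If $a=a^*$, then \eqref{s2} gives $e_{a^*}(b_k)=\frac12f(b_k)=\big(\frac{p+4}8\ell+o(1)\big)\eps_k^p$, and we substitute \eqref{eps}.
\end{proof}

\section{Uniqueness by convexity: proof of Theorem \ref{th3}}

We assume the hypotheses of Theorem \ref{th3} and take $x_1=0$. Put
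\[
\sigma=\eps^{(p+2)/2},\qquad m_b=\eps^{-p}f(b),\qquad W_b(x)=\eps^{-p}V(\eps x),\qquad q_0=q(\cdot-y_0).
\]
We remove the constraint by considering, for $v\in H^1\setminus\{0\}$,
\begin{equation}\label{G}
G_b(v):=\sigma^{-2}A(v)+\gamma\frac{K(v)^2}{M(v)}-m_bM(v)+\int W_bv^2 ,
\end{equation}
where the value $+\infty$ is allowed. We have $G_b(cv)=c^2G_b(v)$. If $v=\eps u(\eps\,\cdot)$ and $M(u)=1$, then $G_b(v)=\eps^{-p}(F_b(u)-f(b))$ by \eqref{Fs}. Thus \emph{$G_b\ge0$, and $G_b$ vanishes at every nonzero multiple of a rescaled minimizer.}

For each $b$, let $u_b$ be an arbitrary nonnegative minimizer, and put $v_b=\eps u_b(\eps\,\cdot)$. Since $Z_0=\{0\}$ and $H_1$ has only one minimum point, the limits in \eqref{s2} do not depend on the subsequence. Lemmas \ref{conc} and \ref{sharp} therefore give
\begin{equation}\label{input}
m_b\to m_0:=\gamma+\ell,\qquad v_b\to q_0\ \text{ in }H^1,\qquad A(v_b)=o(\sigma^2)\qquad\text{as }b\to0^+ .
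\end{equation}

Next, let
\[
q_\theta(x)=t^{-1}q(x/t-y),\qquad\text{where }\
\begin{cases}\theta=(y,t),\quad\theta_0=(y_0,1)&\text{if }\kappa=0,\\
\theta=y,\quad\theta_0=y_0,\quad t\equiv1&\text{if }\kappa>0.\end{cases}
\]
By (Q2), $\theta\mapsto q_\theta$ is smooth with values in $H^1$. Since $A\ge0$ and $A(q_\theta)=0$, also $A'(q_\theta)=0$. Taylor's formula thus reads
\begin{equation}\label{taylor}
A(q_\theta+r)=\int_0^1(1-s)\,A''(q_\theta+sr)[r,r]\,ds\qquad\text{for }\|r\|<1 .
\end{equation}
Write $\Lambda q=q+x\cdot\nabla q$. The partial derivatives of $q_\theta$ at $\theta_0$ are the translates by $y_0$ of $-\partial_1q$, $-\partial_2q$ and, if $\kappa=0$, of $-\Lambda q-y_0\cdot\nabla q$. Together with $q_0$ they are linearly independent, because $q,\partial_1q,\partial_2q,\Lambda q$ are nonzero and pairwise orthogonal in $L^2$. Let $T$ be the span of these derivatives. Then
\begin{equation}\label{split}
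H^1=\R q_0\oplus T\oplus X,\qquad X:=\{\phi\in H^1:\ \phi\perp q_0\text{ and }\phi\perp T\text{ in }L^2\}.
\end{equation}

\begin{lemma}\label{coer}
There is $\eta>0$ such that $A''(q_0)[\phi,\phi]\ge\eta\|\phi\|^2$ for all $\phi\in X$.
\end{lemma}

\begin{proof}
By translation we may take $y_0=0$. If $\phi\perp q$, then $M(q+s\phi)=1+s^2M(\phi)$, and expansion to order $s^2$ gives
\[
\tfrac12D''(q)[\phi,\phi]=\langle L\phi,\phi\rangle,\qquad
\tfrac12A''(q)[\phi,\phi]=(1+\kappa)\langle L\phi,\phi\rangle+2\kappa\Big(\int\nabla q\cdot\nabla\phi\Big)^2 .
\]
Since $q$ minimizes $D$, the form of $L$ is nonnegative on $q^\perp$.

Suppose that $\phi_k\in X$, $\|\phi_k\|=1$ and $A''(q)[\phi_k,\phi_k]\to0$, and let $\phi\in X$ be a weak limit point. From $1-3\int Q^2\phi_k^2=\langle L\phi_k,\phi_k\rangle\to0$ we get $3\int Q^2\phi^2=1$, so $\phi\ne0$. By weak lower semicontinuity, $\langle L\phi,\phi\rangle=0$ and $\kappa\int\nabla q\cdot\nabla\phi=0$. Thus $\phi$ minimizes the form of $L$ on $q^\perp$, whence $L\phi\in\R q$. Since $L\Lambda q=-2q$, (Q3) gives $\phi=c_0\Lambda q+c_1\partial_1q+c_2\partial_2q$. Then $\int\nabla q\cdot\nabla\phi=c_0$, so $c_0=0$ if $\kappa>0$. In both cases $\phi\in T\cap X=\{0\}$, a contradiction.
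\end{proof}

\begin{lemma}\label{coord}
For small $b$ we can write $v_b=c_b(q_{\theta_b}+\sigma\rho_b)$ with $\rho_b\in X$, where $c_b\to1$, $\theta_b\to\theta_0$ and $\|\rho_b\|\to0$ as $b\to0^+$.
\end{lemma}

\begin{proof}
By \eqref{split} and the inverse function theorem, the map $(c,\theta,r)\mapsto c(q_\theta+r)$, with $r\in X$, is a diffeomorphism from a neighborhood of $(1,\theta_0,0)$ onto a neighborhood of $q_0$ in $H^1$. So $v_b=c_b(q_{\theta_b}+r_b)$ with $(c_b,\theta_b,r_b)\to(1,\theta_0,0)$. By \eqref{taylor}, Lemma \ref{coer}, the continuity of $A''$ and \eqref{input},
\[
\tfrac\eta4\|r_b\|^2\le A(q_{\theta_b}+r_b)=c_b^{-2}A(v_b)=o(\sigma^2)
\]
for small $b$. Take $\rho_b=r_b/\sigma$.
\end{proof}

\begin{lemma}\label{convex}
There is a ball $\mathcal B$ about $(\theta_0,0)$ in $\R^{\dim T}\times X$, independent of $b$, such that for all small $b$
\begin{equation}\label{dec}
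G_b(q_\theta+\sigma\rho)=\Psi_b(\theta,\rho)+\sigma^2\int W_b\rho^2\qquad\text{on }\mathcal B,
\end{equation}
where $\Psi_b:\mathcal B\to\R$ is strictly convex.
\end{lemma}

\begin{proof}
By \eqref{G} and \eqref{taylor}, \eqref{dec} holds with $\Psi_b=R_{\sigma,m_b}+P_b$, where
\begin{align*}
R_{\sigma,m}(\theta,\rho)&=\int_0^1(1-s)\,A''(q_\theta+s\sigma\rho)[\rho,\rho]\,ds+\Big(\gamma\frac{K^2}M-mM\Big)(q_\theta+\sigma\rho),\\
P_b(\theta,\rho)&=\int W_bq_\theta^2+2\sigma\int W_bq_\theta\rho .
\end{align*}
The function $R$ is jointly smooth in $(\sigma,m,\theta,\rho)$ near $(0,m_0,\theta_0,0)$.

As for $P_b$, conditions \eqref{V2} and \eqref{V3} give $V(x)\le C|x|^pe^{\beta|x|}$ on $\R^2$. Hence $0\le W_b\le C|x|^pe^{|x|/4}$ once $\beta\eps\le\frac14$. Also $W_b\to V_1$ pointwise, so by dominated convergence
\[
W_be^{-|x|/2}\to V_1e^{-|x|/2}\quad\text{in }L^2 .
\]
By (Q2), $|\nabla_\theta^jq_\theta|\le C_je^{-|x|/2}$ for all $j\ge0$ and $|\theta-\theta_0|\le\frac12$. So $P_b$ is finite, and we may differentiate it under the integral sign. By the Cauchy--Schwarz inequality, uniformly for $|\theta-\theta_0|\le\frac12$ and $\|\rho\|\le1$, the Hessian of $P_b$ converges in norm to the Hessian of
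\[
P_0(\theta,\rho):=\int V_1q_\theta^2=\frac{t^p}{a^*}H_1(y).
\]

Consequently $\Psi_b''(\theta,\rho)\to\Psi_0''(\theta_0,0)$ in norm as $(b,\theta,\rho)\to(0,\theta_0,0)$, where
\[
\Psi_0(\theta,\rho):=(R_{0,m_0}+P_0)(\theta,\rho)=\frac12A''(q_\theta)[\rho,\rho]+\gamma t^{-4}+\frac{t^p}{a^*}H_1(y)-m_0 .
\]
The first term is quadratic in $\rho$, and $\nabla H_1(y_0)=0$, $H_1(y_0)=a^*\ell$. So $\Psi_0''(\theta_0,0)$ is the quadratic form
\[
A''(q_0)[\dot\rho,\dot\rho]+\frac1{a^*}\nabla^2H_1(y_0)[\dot y,\dot y]+p(p+4)\ell\,\dot t^{\,2},
\]
where the variable $\dot t$ is absent if $\kappa>0$. This form is coercive by Lemma \ref{coer} and \eqref{V4}. Hence $\Psi_b''$ is positive definite on a fixed ball about $(\theta_0,0)$ for all small $b$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{th3}}}]
Existence was shown in Section 2. For each $b$ choose two nonnegative minimizers $u_b$ and $\tilde u_b$, distinct whenever this is possible. By Lemma \ref{coord}, their coordinates $(\theta_b,\rho_b)$ and $(\tilde\theta_b,\tilde\rho_b)$ lie in $\mathcal B$ for small $b$, and the function \eqref{dec} vanishes at both points. Its first term is strictly convex, and its second term is convex because $W_b\ge0$. If the two points were different, \eqref{dec} would be negative at their midpoint, contrary to $G_b\ge0$. So they coincide, and $\tilde u_b$ is a positive multiple of $u_b$. Both have unit $L^2$ norm, hence $\tilde u_b=u_b$.
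\end{proof}

\end{document}
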